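\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}

\title[Decomposing Hall algebras of surfaces]{A direct proof of the semi-orthogonal decomposition for Hall algebras of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

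\begin{document}

\begin{abstract}
P\u adurariu decomposed the derived category of the stack of zero-dimensional sheaves on a smooth surface into Hall products of quasi-BPS categories. We give a short proof which works on this stack itself. It uses neither matrix factorizations nor a decomposition for an auxiliary smooth stack, and it gives semi-orthogonality for the dominance order.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hall algebras of points on a surface}
Fix a smooth complex surface $S$. Write $\MM_d$ for the derived stack of sheaves of finite length $d$ on $S$, and $\pi_d\colon \MM_d\to M_d:=\Sym^d(S)$ for the support map. For $d=d_1+\cdots+d_k$, let $\MM_{d_1,\ldots,d_k}$ be the derived stack of filtered sheaves $Q=Q^1\supset\cdots\supset Q^{k+1}=0$ with $Q^i/Q^{i+1}$ of length $d_i$. In the diagram
\begin{equation}\label{hall}
\MM_{d_1}\times\cdots\times\MM_{d_k}\xleftarrow{\ q\ }\MM_{d_1,\ldots,d_k}\xrightarrow{\ p\ }\MM_d,
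\end{equation}
$q$ takes the associated graded and $p$ forgets the filtration. By Porta--Sala \cite{PS}, the functors $p_*q^*$ preserve bounded coherent complexes and define an associative product, the Hall product.

\subsection{The semi-orthogonal decomposition}
Let $D^b(\MM_d)_w$ be the category of complexes on which scalar automorphisms act with weight $w$. It contains the quasi-BPS category $\M(d)_w$, which is defined by a bound on weights, see Subsection \ref{windows}.

Let $V^d_w$ be the set of sequences $A=(d_i,w_i)_{i=1}^k$ in $\mathbb{Z}_{>0}\times\mathbb{Z}$ with sum $(d,w)$ and with $w_1/d_1>\cdots>w_k/d_k$. Put $\M_A:=\bigotimes_{i}\M(d_i)_{w_i}$. We identify $A$ with its slope vector
\[\nu_A:=\Big(\underbrace{\tfrac{w_1}{d_1},\ldots,\tfrac{w_1}{d_1}}_{d_1},\ldots,\underbrace{\tfrac{w_k}{d_k},\ldots,\tfrac{w_k}{d_k}}_{d_k}\Big)\in\mathbb{Q}^d.\]
Let $s_a(\nu)$ be the sum of the first $a$ coordinates of $\nu$. Write $A\succeq B$ if $s_a(\nu_A)\geq s_a(\nu_B)$ for all $a$. This is the dominance order.

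\begin{thm}\label{main}
For each $A\in V^d_w$, the Hall product is fully faithful on $\M_A$. The images form a semi-orthogonal decomposition
\[D^b(\MM_d)_w=\big\la \M_A\ \big|\ A\in V^d_w\big\ra.\]
It holds over $M_d$: if $F$ is in the image of $\M_A$ and $F'$ is in the image of $\M_B$, then
\[R\pi_{d*}R\mathcal{H}om_{\MM_d}(F,F')=0\quad\text{unless }A\succeq B.\]
\end{thm}

This is the main theorem of P\u adurariu's paper \cite[Theorem 1.1]{P}. The vanishing is stated there for a recursively defined order, and it follows from the vanishing above, see Subsection \ref{order}. We do not discuss the K-theoretic result \cite[Theorem 1.2]{P}.

The proof is as follows. Each $x\in S^d$ gives a sheaf $\bigoplus_i\mathcal{O}_{x_i}$ with an action of $T=(\C^*)^d$. A complex $F$ on $\MM_d$ has a finite dimensional Koszul fibre $\phi_x(F)$ at this sheaf, which is a representation of $T$. We make two computations with these fibres. First, the left adjoint of the Hall product extracts the extreme weights of $\phi_x(F)$ (Proposition \ref{adjoint}). Second, for a Hall product with decreasing slopes, the extreme weights recover the fibres of the factors (Proposition \ref{bruhat}). Full faithfulness is then a count of dimensions, and semi-orthogonality is an inequality. To decompose $F$, we take the weight of $F$ farthest from a fixed polytope, remove it with the unit of the adjunction, and repeat.

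\subsection{Previous work}
The proof in \cite{P} starts from a decomposition for the quiver with three loops \cite{P2}, which rests on the method of \v{S}penko--Van den Bergh \cite{SVdB}, the Borel--Weil--Bott theorem, and trees of partitions. It passes to matrix factorizations, then to the commuting stack by the Koszul equivalence, and then to $S$ by formal and analytic gluing. P\u adurariu--Toda \cite{PT2} treat semistable objects on K3 surfaces, again by gluing local decompositions.

The closest later work is by Bu--P\u adurariu--Toda \cite{BPT}, see also \cite{T2}. They decompose a large class of quasi-smooth stacks, and they replace the trees by a quadratic norm, here $|\nu_A|^2=\sum_i w_i^2/d_i$. Their theorems proceed from linear quotient stacks to smooth stacks, and then to quasi-smooth stacks \cite[Theorem 4.1.3]{BPT}.

The simplification in the present paper is that no decomposition of an auxiliary category is constructed, transported, or glued. The two computations above replace all of these steps. They use that every closed point of $\MM_d$ is fixed by the same torus $T$, so we do not recover the generality of \cite{BPT}.

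Several ingredients are not new. The polytope comes from \cite{SVdB, HLS}, and organizing the summands by a norm is the idea of \cite{BPT}. That weight conditions do not depend on a Koszul presentation is due to Toda \cite{T}. Proposition \ref{adjoint} is a variant of Halpern-Leistner's weight computations for $\Theta$-strata \cite{HL}, and its functor is a form of the adjoints in \cite{P} and of the coproduct in \cite{PT}. Proposition \ref{bruhat} uses Kempf's filtration by Schubert cells \cite{Ke}, with weights of local cohomology estimated as in \cite{Te}. The overall pattern is that of the Langlands classification and of the slope filtration of shuffle algebras \cite{N}.

\subsection{Structure of the paper}
Section \ref{sec2} defines the fibres $\phi_x$ and the categories $\M(d)_w$. Section \ref{sec3} contains the two computations. Section \ref{sec4} proves Theorem \ref{main}. Section \ref{sec5}, which the proof does not use, matches our definitions with those of \cite{P}.

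\subsection{Notations and conventions}\label{conv}
Surfaces are separated and of finite type, so smooth surfaces are quasi-projective. Categories are dg and functors are derived. We write $D^b$ for complexes with bounded coherent cohomology. We use $\pi_d$ only on classical truncations and to define open substacks. Thus the vanishing in Theorem \ref{main} says that $\RHom(F,F')$ vanishes over every open subset of $M_d$.

For quasi-compact stacks with affine stabilizers such as ours, the exterior product is an equivalence $D^b(\mathcal{X})\otimes D^b(\mathcal{Y})\cong D^b(\mathcal{X}\times\mathcal{Y})$, where tensor products are idempotent complete \cite[Theorem 0.4.5, Corollary 4.2.3]{DG}. Hence $\M_A$ is the thick subcategory of $D^b(\prod_i\MM_{d_i})$ generated by the objects $\boxtimes_i E_i$ with $E_i\in\M(d_i)_{w_i}$.

For a list $z$ of $T$-eigenvectors, $\Lambda(z)$ is the exterior algebra on generators with the same weights. We write $\ch$ for the character of a representation of $T$.

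\section{Weights of complexes}\label{sec2}

\subsection{Preliminaries}

\subsubsection{}
Let $G=GL(d)$, with diagonal torus $T$, weight lattice $\mathbb{Z}^d$, and the standard inner product on $\mathbb{R}^d$. The positive roots are $e_i-e_j$ for $i<j$, and $2\rho$ is their sum. A vector $\xi$ is dominant if $\xi_1\geq\cdots\geq\xi_d$. Its \emph{blocks} are its maximal runs of equal coordinates. The \emph{$\xi$-degree}, or simply \emph{degree}, of a weight $\chi$ is $\la\xi,\chi\ra$.

Let $\xi$ be dominant, with blocks of sizes $d_1,\ldots,d_k$. Let $L=L_\xi$ be the block diagonal subgroup of $G$, and let $P$ be the block lower triangular subgroup. Let $\Phi_\xi$ be the set of roots of positive degree, and let $\delta_\xi$ be their sum. Put $\MM_L:=\prod_i\MM_{d_i}$ and
\[I_\xi:=p_*q^*\colon D^b(\MM_L)\to D^b(\MM_d).\]
We also apply $I_\xi$ to quasi-coherent complexes. The centre of $L$ acts on every complex on $\MM_L$, and $\xi$ is a real cocharacter of this centre. So such a complex is a direct sum of parts of fixed degree.

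\subsubsection{}
Define the Minkowski sum
\[\nabla_L:=\sum_{\alpha\text{ root of }L}[0,\alpha],\qquad \nabla:=\nabla_G.\]
For $\xi$ dominant, the maximum of $\la\xi,-\ra$ on $\nabla$ is $\la\xi,\delta_\xi\ra=\la\xi,2\rho\ra$. It is attained exactly on $\delta_\xi+\nabla_{L_\xi}$.

For $\chi\in\mathbb{Z}^d$, let $\bar\chi$ be the shortest vector with $\chi-\bar\chi\in\nabla$. The map $\chi\mapsto\bar\chi$ commutes with $\mathfrak{S}_d$.

\begin{lemma}\label{nearest}
Let $\chi\in\mathbb{Z}^d$ have coordinate sum $w$. Then $\la\xi,\chi-2\rho\ra\leq\la\xi,\bar\chi\ra$ for all dominant $\xi$. If $\nu:=\bar\chi$ is dominant, then
\[\chi-\delta_\nu\in\nu+\nabla_{L_\nu},\qquad \la\nu,\chi-2\rho\ra=|\nu|^2,\qquad \nu\in V^d_w.\]
\end{lemma}

\begin{proof}
The inequality holds because $\chi-\bar\chi\in\nabla$. The point $\chi-\nu$ is the point of $\nabla$ nearest to $\chi$, so it maximizes $\la\nu,-\ra$ on $\nabla$. This gives the first two displayed statements. By the first, $\nu$ has the same sum over each of its blocks as the integral vector $\chi-\delta_\nu$. This gives the third.
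\end{proof}

\subsection{Charts}
Let $H$ be one of $G,P,L$, with Lie algebra $\mathfrak{h}$. Let $R$ be an \'etale algebra over $R_0:=\C[\mathfrak{g}^2]^G$. Put
\[O_H:=R\otimes_{R_0}\C[\mathfrak{h}^2],\qquad \A_H:=O_H[\theta],\qquad \partial\theta=[u,v].\]
Here $u,v$ are the two matrices of coordinates on $\mathfrak{h}^2$, and $\theta$ is a matrix of the same shape whose entries are odd variables in cohomological degree $-1$. The rings $O_H$ are smooth.

Split the variables according to the sign of their $\xi$-degree, as $u_-,u_0,u_+$ and so on. Then
\begin{equation}\label{AP}
\A_P=\A_G/(u_-,v_-,\theta_-)=\A_L[u_+,v_+,\theta_+].
\end{equation}
Each of $u_\pm,v_\pm,\theta_\pm$ has the set of weights $\pm\Phi_\xi$. For $R=R_0$, the diagram
\begin{equation}\label{chart}
\Spec\A_L/L\longleftarrow\Spec\A_P/P\longrightarrow\Spec\A_G/G
\end{equation}
is the usual presentation of \eqref{hall} for $\mathbb{A}^2$ by commuting matrices.

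\begin{lemma}\label{charts}
The variety $M_d$ is covered by affine open subsets $U$, called charts, over each of which the diagrams \eqref{hall} are isomorphic to \eqref{chart} for some $R$.
\end{lemma}

\begin{proof}
Given a point of $M_d$, choose an \'etale map $f$ from a neighbourhood of its support to $\mathbb{A}^2$ which is injective on this support. Let $U$ be an affine neighbourhood of the point, consisting of cycles on whose support $f$ is defined and injective. Then $U\to\Sym^d(\mathbb{A}^2)$ is \'etale, as one sees on completed local rings. The functions $\operatorname{tr}(u^av^b)$ generate the coordinate ring of $\Sym^d(\mathbb{A}^2)$, so this variety is closed in $\Spec R_0$. \'Etale algebras lift along surjections of rings \cite[Tag 04D1]{St}. Hence $U=\Spec R\times_{\Spec R_0}\Sym^d(\mathbb{A}^2)$ for an \'etale $R_0$-algebra $R$.

Pushforward by $f$ maps the diagram \eqref{hall} over $U$ to the same diagram for $\mathbb{A}^2$. The three maps are \'etale. Indeed, the tangent complexes are built from the complexes $\RHom(Q,Q')[1]$ for subquotients $Q,Q'$ of a given sheaf, and $f$ identifies the formal neighbourhood of its support with that of the image.

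The support map lifts these three maps to the stacks \eqref{chart}. This is clear on reduced substacks, and the lifts extend uniquely because $R$ is \'etale over $R_0$. The lifts are \'etale. They are equivalences on groupoids of $\C$-points, since a sheaf with a given cycle $c\in U$ is the same as a sheaf on $\mathbb{A}^2$ with cycle $f_*c$. So they are isomorphisms.
\end{proof}

\subsection{Fibres and quasi-BPS categories}\label{windows}

\subsubsection{}
Write $\MM_L=X_L/L$, where $X_L$ parametrizes tuples of sheaves with bases of their spaces of sections. Over a chart, $X_L=\Spec\A_L$. A point $x\in S^d$ defines a $T$-fixed point $\bigoplus_i\mathcal{O}_{x_i}$ of $X_L$. For $E\in D^b(\MM_L)$, choose a chart containing the cycle of $x$ and put
\[\phi_x(E):=H^\bullet\big(E\otimes_{O_L}\C_x\big).\]
The tensor product is over the smooth ring $O_L$, so $\phi_x(E)$ is a finite dimensional representation of $T$. We forget its cohomological grading. Let $\wt(E)\subset\mathbb{Z}^d$ be the set of weights occurring in $\phi_x(E)$ for some $x\in S^d$.

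\begin{lemma}\label{fibres}
The isomorphism class of $\phi_x(E)$ does not depend on the chart. The set $\wt(E)$ is finite, it is $\mathfrak{S}_d$-invariant if $L=G$, and it is empty only if $E=0$.
\end{lemma}

\begin{proof}
Work on a small $T$-stable affine neighbourhood of $x$ in $X_L$. Let $z$ be a finite list of $T$-eigenfunctions generating the ideal of $x$ in the classical truncation. Let $K(z;E)$ be the total cohomology of the Koszul complex of $E$ on $z$. If $z'$ is another such list, its members are linear combinations of those of $z$, and conversely. A change of Koszul generators therefore gives
\begin{equation}\label{koszul}
K(z;E)\otimes\Lambda(z')\cong K(z,z';E)\cong K(z';E)\otimes\Lambda(z).
\end{equation}
In a chart, $\phi_x(E)=K(z;E)$, where $z$ lists the entries of $u-u(x)$ and $v-v(x)$. The weights of $z$ do not depend on the chart. By \eqref{koszul}, neither does $\ch\phi_x(E)$.

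In a chart, the restriction of the $O_L$-module $E$ to the locus of diagonal matrices is a perfect complex on a scheme with trivial $T$-action. So it has finitely many weights, and finitely many charts cover $M_d$. For $L=G$ and $\sigma\in\mathfrak{S}_d$, we have $\phi_{\sigma x}(E)=\sigma\phi_x(E)$.

Finally, the support of $E$ is closed and $L$-stable, and a sheaf of finite length degenerates to the sum of its composition factors. If $E\neq0$, its support thus contains some $x\in S^d$, and $\phi_x(E)\neq0$ by Nakayama's lemma.
\end{proof}

In an exact triangle, each weight of one term is a weight of one of the other two. Also, $\phi_x$ preserves direct sums and takes exterior products to tensor products.

\subsubsection{}
For $\nu=\nu_A\in V^d_w$ and $L=L_\nu$, define the thick subcategory
\[\W_\nu:=\big\{E\in D^b(\MM_L)\ \big|\ \wt(E)\subset\nu+\nabla_L\big\}.\]
By Lemma \ref{fibres}, the centre of $L$ acts on any $E\in\W_\nu$ by the character $(w_1,\ldots,w_k)$. So $E$ has $\xi$-degree $\la\xi,\nu\ra$ whenever $\xi$ has the same blocks as $\nu$.

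The quasi-BPS category is
\[\M(d)_w:=\W_{(w/d,\ldots,w/d)}.\]
It is the category defined in \cite{P}, see Subsection \ref{samecat}. Clearly $\M_A\subset\W_{\nu_A}$. We will see that equality holds.

\section{The Hall product and its adjoint}\label{sec3}

\subsection{The adjoint}
Fix a dominant $\xi\in\mathbb{Q}^d$ and $m\in\mathbb{Q}$. For $F\in D^b(\MM_d)$, let $\phi_x^{\xi,m}(F)$ be the part of degree $m$ of $\phi_x(F)\otimes\C_{-\delta_\xi}$.

\begin{prop}\label{adjoint}
Assume that $\la\xi,\chi-2\rho\ra\leq m$ for all $\chi\in\wt(F)$. Then there are an object $\Delta F\in D^b(\MM_L)$ of degree $m$ and a map $\eta\colon F\to I_\xi\Delta F$ such that:
\begin{enumerate}
\item over every open subset of $M_d$, and for every quasi-coherent complex $E$ of degree $m$, the map $\eta$ induces an isomorphism
\[\RHom(\Delta F,E)\cong\RHom(F,I_\xi E);\]
\item $\phi_x(\Delta F)\cong\phi_x^{\xi,m}(F)$ for all $x\in S^d$.
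\end{enumerate}
\end{prop}

\begin{proof}
The functor $I_\xi$ commutes with restriction and pushforward along inclusions of open subsets of $M_d$. So a pair $(\Delta F,\eta)$ which corepresents $E\mapsto\RHom(F,I_\xi E)$ over one open subset does so over all smaller ones. Such pairs are unique up to a contractible choice, so they glue by Zariski descent. It is therefore enough to corepresent this functor over a chart, by an object satisfying (2).

Below, a superscript on $\RHom$ denotes equivariance, and $N_j$ is the part of degree $j$ of a module $N$. Put $n:=m+\la\xi,2\rho\ra$. Consider the dg subalgebras
\[\B:=O_G[\theta_0,\theta_-]\subset\A_G,\qquad \B_P:=\A_L[u_+,v_+]\subset\A_P.\]
There are surjections $\B\to\B_P\to\A_L$.

\emph{Step 1: the object.}
The complex $\bar F:=F\otimes_{O_G}O_L$ is perfect over $O_L$, and it is a module over $\B\otimes_{O_G}O_L=\A_L[\theta_-]$. Thus $\bar F_j\in D^b(\Spec\A_L/L)$ and $\phi_x(\bar F_j)=\phi_x(F)_j$. By the hypothesis and Lemma \ref{fibres}, $\bar F_j=0$ for $j>n$. Let $\omega$ be the line spanned by the product of the variables $\theta_+$. It is a cohomological shift of the character $\delta_\xi$ of $L$. The object
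\[\Delta F:=\bar F_n\otimes\omega^{-1}\]
has degree $m$ and satisfies (2).

\emph{Step 2: morphisms over $\B$.}
The variables $\theta_-$ have negative degree. By the bar resolution,
\[F\otimes_\B\A_L=\bar F\otimes_{\A_L[\theta_-]}\A_L\]
vanishes in degrees greater than $n$ and equals $\bar F_n$ in degree $n$.

Let $N$ be an $L$-equivariant $\B_P$-module in degrees at least $n$. It is the homotopy limit of its quotients $N/N_{>j}$, since this tower stabilizes in each degree. The layers of the tower are the $N_j$, on which $\B$ acts through $\A_L$. By adjunction, $\RHom^L_\B(F,N_j)=0$ for $j>n$. Hence
\begin{equation}\label{overB}
\RHom^L_\B(F,N)\cong\RHom^L_\B(F,N_n)\cong\RHom^L_{\A_L}(\bar F_n,N_n).
\end{equation}

\emph{Step 3: from $\B$ to $\A_G$.}
The Koszul algebra $\A_G=\B[\theta_+]$ is self-dual over $\B$: taking the coefficient of the top monomial in $\theta_+$ gives $\A_G\otimes_\B(-)\cong\Hom_\B(\A_G,-\otimes\omega)$. Also $\A_P=\A_G\otimes_\B\B_P$ by \eqref{AP}. Let $E$ be an equivariant $\A_L$-module in degrees at least $m$. Adjunction and \eqref{overB} give
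\begin{equation}\label{overA}
\begin{split}
\RHom^L_{\A_G}(F,\A_P\otimes_{\A_L}E)&\cong\RHom^L_\B(F,\B_P\otimes_{\A_L}E\otimes\omega)\\
&\cong\RHom^L_{\A_L}(\Delta F,E_m).
\end{split}
\end{equation}

\emph{Step 4: from $L$ to $P$.}
Let $E$ have degree $m$. By \eqref{chart},
\[\RHom(F,I_\xi E)=\RHom^P_{\A_G}(F,\A_P\otimes_{\A_L}E).\]
The de Rham complex of the affine space $P/L$ resolves the trivial representation of $P$ by the representations $\operatorname{Ind}_L^P\Lambda^i(\mathfrak{p}/\mathfrak{l})^*$. So the right hand side has a finite filtration with graded pieces
\[\RHom^L_{\A_G}\big(F,\A_P\otimes_{\A_L}E\otimes\Lambda^i(\mathfrak{p}/\mathfrak{l})^*\big)[-i].\]
The weights of $(\mathfrak{p}/\mathfrak{l})^*$ have positive degree. By \eqref{overA}, the pieces with $i>0$ vanish, and the piece with $i=0$ is $\RHom(\Delta F,E)$. All isomorphisms are natural in $E$, so the Yoneda lemma provides $\eta$.
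\end{proof}

\subsection{The weights of a Hall product}

\begin{prop}\label{bruhat}
Let $\nu\in V^d_w$ and $E\in\W_\nu$. Then:
\begin{enumerate}
\item $\la\xi,\chi-2\rho\ra\leq\la\xi,\nu\ra$ for all $\chi\in\wt(I_\nu E)$ and all dominant $\xi$;
\item $\phi_x^{\nu,|\nu|^2}(I_\nu E)\cong\phi_x(E)$ for all $x\in S^d$.
\end{enumerate}
\end{prop}

\begin{proof}
The groups $L,P$ and all degrees are taken with respect to $\nu$. Fix $x$ and a chart containing its cycle, and put $Y:=\Spec O_G$. Regard
\[N:=\A_P\otimes_{\A_L}E=E[u_+,v_+,\theta_+]\]
as a perfect complex on $Y/P$. Filter it $T$-equivariantly by the number of factors $\theta_+$. The variables $u_+,v_+$ act freely, and $u_-,v_-$ act by zero. So for $y\in\mathfrak{S}_d\cdot x$, the graded pieces of the fibre $N|_y$ have total cohomology
\begin{equation}\label{fibreN}
\phi_y(E)\otimes\Lambda(\theta_+)\otimes\Lambda(u_-)\otimes\Lambda(v_-).
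\end{equation}
The weights of $\theta_+$ and $u_-$ together are the roots of $G$ which are not roots of $L$. Hence the product of the first three factors has weights in $\nu+\nabla$.

As a complex on $Y/G$, the object $I_\nu E$ is the pushforward of $N$. By base change,
\[\phi_x(I_\nu E)=H^\bullet(G/P,\mathcal{K}),\]
where $\mathcal{K}$ is a $T$-equivariant perfect complex whose fibre at $\sigma P$ is $\sigma(N|_{\sigma^{-1}x})$ for $\sigma\in\mathfrak{S}_d$.

The fixed point $\sigma P$ is the origin of a standard affine space $U_\sigma\subset G/P$, with coordinates $z_\alpha$ of weight $-\alpha$ for $\alpha\in\sigma\Phi_\nu$. Its orbit under the upper triangular matrices is the Schubert cell
\[C_\sigma=\{z_\alpha=0\text{ for all }\alpha<0\}\subset U_\sigma.\]
These cells stratify $G/P$. So $R\Gamma(G/P,\mathcal{K})$ has a finite filtration whose graded pieces are the local cohomology complexes $R\Gamma_{C_\sigma}(U_\sigma,\mathcal{K})$.

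The weights of the $z_\alpha$ lie in an open half-space. Hence $\mathcal{K}|_{U_\sigma}$ has a finite minimal free resolution, with underlying module $H^\bullet(\mathcal{K}|_{\sigma P})\otimes\mathcal{O}_{U_\sigma}$. The local cohomology of $\mathcal{O}_{U_\sigma}$ along $C_\sigma$ has a basis of monomials $\prod z_\alpha^{n_\alpha}$, with $n_\alpha\geq0$ for $\alpha>0$ and $n_\alpha\leq-1$ for $\alpha<0$. By \eqref{fibreN}, every weight $\chi$ in the cohomology of $R\Gamma_{C_\sigma}(U_\sigma,\mathcal{K})$ thus satisfies
\[\chi\in\sigma\nu+\nabla-\sum_{\alpha\in\sigma\Phi_\nu}(n_\alpha+\varepsilon_\alpha)\,\alpha,\]
where $\varepsilon_\alpha\in\{0,1\}$ comes from the factor $\Lambda(v_-)$. Whatever the sign of $\alpha$, the vector $(n_\alpha+\varepsilon_\alpha)\alpha$ is a nonnegative multiple of a positive root. For $\xi$ dominant, we get
\[\la\xi,\chi-2\rho\ra\leq\la\xi,\sigma\nu\ra\leq\la\xi,\nu\ra.\]
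This proves (1).

For $\xi=\nu$, the last inequality is strict unless $\sigma\nu=\nu$, that is, unless $\sigma P=P$. So only the open cell $C_1=U_1$ contributes to the degree $|\nu|^2+\la\nu,2\rho\ra$. On this cell, $z_\alpha,u_-,v_-$ have negative degree, $\theta_+$ has positive degree, and $\phi_x(E)$ has degree $|\nu|^2$. The contribution is therefore $\phi_x(E)\otimes\Lambda^{\mathrm{top}}(\theta_+)$. It lies in a single graded piece of \eqref{fibreN}, so nothing cancels. This proves (2).
\end{proof}

\begin{cor}\label{homs}
Let $\nu\in V^d_w$ and $E\in\W_\nu$. Let $\xi\in\mathbb{Q}^d$ be dominant, and let $E'\in D^b(\MM_{L_\xi})$ have $\xi$-degree $m$.
\begin{enumerate}
\item If $m>\la\xi,\nu\ra$, then $\RHom(I_\nu E,I_\xi E')=0$ over every open subset of $M_d$.
\item If $\xi=\nu$ and $m=|\nu|^2$, then $I_\nu\colon\RHom(E,E')\to\RHom(I_\nu E,I_\nu E')$ is an isomorphism.
\end{enumerate}
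\end{cor}

\begin{proof}
By Proposition \ref{bruhat}(1), Proposition \ref{adjoint} applies to $F=I_\nu E$ in both cases. In case (1), all fibres of $\Delta F$ vanish, so $\Delta F=0$.

In case (2), Proposition \ref{bruhat}(2) gives $\phi_x(\Delta F)\cong\phi_x(E)$, so $\Delta F\in\W_\nu$. Let $\epsilon\colon\Delta F\to E$ be the map with $I_\nu(\epsilon)\circ\eta=\mathrm{id}$, and let $C\in\W_\nu$ be its cocone. Then $I_\nu\Delta F\cong I_\nu E\oplus I_\nu C$. Applying Proposition \ref{bruhat}(2) to the three terms gives
\[\phi_x(\Delta F)\cong\phi_x(E)\oplus\phi_x(C).\]
Comparing dimensions, $\phi_x(C)=0$ for all $x$. So $\epsilon$ is an isomorphism, and the claim is Proposition \ref{adjoint}(1).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

We prove the theorem for the categories $\W_\nu$, and then show that $\W_{\nu_A}=\M_A$. By Corollary \ref{homs}(2), $I_\nu$ is fully faithful on $\W_\nu$.

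\subsection{Semi-orthogonality}
Let $\nu,\mu\in V^d_w$ with $\nu\not\succeq\mu$. The function $a\mapsto s_a(\mu)-s_a(\nu)$ takes a positive value, and it is convex along each block of $\mu$. So it is positive at the end $a$ of some block of $\mu$. For small rational $\varepsilon>0$, the vector
\[\xi:=e_1+\cdots+e_a+\varepsilon\mu\]
is dominant, has the same blocks as $\mu$, and satisfies $\la\xi,\mu\ra>\la\xi,\nu\ra$. By Corollary \ref{homs}(1), $\RHom(I_\nu\W_\nu,I_\mu\W_\mu)=0$ over every open subset of $M_d$.

\subsection{Generation}\label{generation}
The set $V^d_w$ lies in a lattice, so we can list its elements in a sequence of nondecreasing length. For $F\in D^b(\MM_d)_w$, let $\Sigma(F)$ be the set of dominant vectors of the form $\bar\chi$ with $\chi\in\wt(F)$. By Lemmas \ref{nearest} and \ref{fibres}, this is a finite subset of $V^d_w$, and it is empty only if $F=0$.

Let $F\neq 0$, and let $\nu$ be the last element of $\Sigma(F)$. We construct a triangle
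\begin{equation}\label{triangle}
F'\to F\to I_\nu E,\qquad E\in\W_\nu,
\end{equation}
such that all elements of $\Sigma(F')$ come before $\nu$. By induction, $F$ then has a finite filtration with graded pieces in the categories $I_\mu\W_\mu$.

Since $\wt(F)$ is $\mathfrak{S}_d$-invariant, $|\bar\chi|\leq|\nu|$ for all $\chi\in\wt(F)$. Lemma \ref{nearest} and the Cauchy--Schwarz inequality give
\begin{equation}\label{cs}
\la\nu,\chi-2\rho\ra\leq|\nu|^2,\quad\text{with equality if and only if }\bar\chi=\nu.
\end{equation}
Apply Proposition \ref{adjoint} with $\xi=\nu$ and $m=|\nu|^2$. Put $E:=\Delta F$, and complete $\eta$ to a triangle \eqref{triangle}. The weights of $E$ are the $\chi-\delta_\nu$ with $\chi\in\wt(F)$ and $\bar\chi=\nu$. So $E\in\W_\nu$ by Lemma \ref{nearest}.

We have $\Sigma(F')\subset\Sigma(F)\cup\Sigma(I_\nu E)$. For $\mu=\bar\chi\in\Sigma(I_\nu E)$, Lemma \ref{nearest} and Proposition \ref{bruhat}(1) give
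\[|\mu|^2=\la\mu,\chi-2\rho\ra\leq\la\mu,\nu\ra,\]
so $\mu=\nu$ or $|\mu|<|\nu|$. Thus no element of $\Sigma(F')$ comes after $\nu$. In particular, \eqref{cs} holds for $F'$, and $\Delta F'$ is defined.

It remains to see that $\nu\notin\Sigma(F')$. For $E'\in D^b(\MM_{L_\nu})$ of degree $|\nu|^2$, consider
\[\RHom(E,E')\xrightarrow{\ I_\nu\ }\RHom(I_\nu E,I_\nu E')\xrightarrow{\ \eta^*\ }\RHom(F,I_\nu E').\]
The first map is an isomorphism by Corollary \ref{homs}(2), and the composite is an isomorphism by Proposition \ref{adjoint}. Hence $\RHom(\Delta F',E')=\RHom(F',I_\nu E')=0$. Taking $E'=\Delta F'$ shows that $\Delta F'=0$. By Proposition \ref{adjoint}(2), no weight of $F'$ gives equality in \eqref{cs}, as required.

\subsection{The summands are tensor products}
Let $A=(d_i,w_i)_{i=1}^k$, $\nu=\nu_A$, and $E\in\W_\nu$. We show that $E\in\M_A$. By Subsection \ref{conv}, and by Subsection \ref{generation} for each $(d_i,w_i)$, the object $E$ lies in the thick subcategory generated by the objects
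\[Z=\boxtimes_{i=1}^k I_{\mu_i}E_i,\qquad \mu_i\in V^{d_i}_{w_i},\quad E_i\in\W_{\mu_i}.\]
Let $\mu\in\mathbb{Q}^d$ be the concatenation of the $\mu_i$. If $\mu=\nu$, then $Z\in\M_A$.

Suppose that $\mu\neq\nu$. Note that $\mu-\nu$ is orthogonal to $\nu$. For small rational $\varepsilon>0$, the vector $\xi:=\nu+\varepsilon\mu$ is dominant, and its blocks are those of the $\mu_i$. By associativity, $I_\nu Z=I_\xi(\boxtimes_iE_i)$. The object $\boxtimes_iE_i$ has $\xi$-degree $\la\xi,\mu\ra=\la\xi,\nu\ra+\varepsilon|\mu-\nu|^2$. The two parts of Corollary \ref{homs} give
\[\RHom(\W_\nu,Z)=\RHom(I_\nu\W_\nu,I_\nu Z)=0.\]

Let $\mathcal{C}$ be the thick subcategory generated by the $Z$ with $\mu\neq\nu$. Since $\M_A\subset\W_\nu$ is left orthogonal to $\mathcal{C}$, the objects $N$ which fit in a triangle $N'\to N\to N''$ with $N'\in\M_A$ and $N''\in\mathcal{C}$ form a triangulated subcategory. So $E$ is a direct summand of such an $N$. The map $E\to N''$ is zero, so $E$ is a direct summand of $N'$. Thus $E\in\M_A$, and Theorem \ref{main} is proved.\qed

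\section{Comparison with the original statement}\label{sec5}

\subsection{The categories}\label{samecat}
Let $F\in D^b(\MM_d)_w$ and $x\in S^d$. Let $H=\prod_jGL(n_j)\supset T$ be the automorphism group of $\bigoplus_i\mathcal{O}_{x_i}$. In \cite[Subsections 3.2.3 and 4.1.6]{P}, the formal fibre of $\MM_d$ at the cycle of $x$ is written as $\widehat{C}/H$, where $\widehat{C}$ is the formal fibre at $0$ of the derived scheme of commuting pairs in $\mathfrak{h}$. Let $\iota$ be its embedding in the formal fibre of $\mathfrak{h}^2$. There, $F$ belongs to $\M(d)_w$ if, for every $x$, each weight $\chi$ of $\iota_*F|_0$ satisfies
\[|\la\lambda,\chi\ra|\leq\tfrac12 n_\lambda=\sum_{\alpha\text{ root of }H}\max(\la\lambda,\alpha\ra,0)\]
for all cocharacters $\lambda$ of $T$ with trivial determinant. The right hand side is the maximum of $\la\lambda,-\ra$ on $\nabla_H$. So the condition says that $\chi\in(w/d,\ldots,w/d)+\nabla_H$.

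The formal fibre of $X_G$ is $G\times^H\widehat{C}$. Near $x$, it is $T$-equivariantly the product of $\widehat{C}$ and $\mathfrak{g}/\mathfrak{h}$, and $F$ is pulled back from $\widehat{C}$. The coordinates $z'$ on $\mathfrak{h}^2\oplus\mathfrak{g}/\mathfrak{h}$ generate the ideal of $x$, and $K(z';F)=H^\bullet(\iota_*F|_0)$. By \eqref{koszul},
\[\ch\phi_x(F)=\ch H^\bullet(\iota_*F|_0)\cdot\ch\Lambda^\bullet(\mathfrak{g}/\mathfrak{h}).\]
These characters have nonnegative coefficients, and $\nabla$ is the sum of $\nabla_H$ and the convex hull of the weights of $\Lambda^\bullet(\mathfrak{g}/\mathfrak{h})$. Comparing maxima of linear forms, the condition of \cite{P} at $x$ holds if and only if the weights of $\phi_x(F)$ lie in $(w/d,\ldots,w/d)+\nabla$. This is our definition.

\subsection{The order}\label{order}
The order of \cite[Subsection 2.2.6]{P} compares lexicographically certain data $r_1,\lambda_1,r_2,\lambda_2,\ldots$ attached to $A$. The $r_j$ are numbers, and the $\lambda_j$ are subdivisions of intervals, with finer subdivisions counted as larger. We orient this order as in the proof of \cite[Theorem 1.1]{P}, where $(d,w)$ is the least element. Written in partial sums, the formula for $\nu_A$ in \cite[Subsection 3.2.8]{P} says that
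\[3r_1-\frac32=\max_{0<a<d}\frac{s_a(\nu_A)-aw/d}{a(d-a)},\]
and that $\lambda_1$ cuts $\{1,\ldots,d\}$ at the indices where this maximum is attained. The later data come from the same rule, applied to the restrictions of $\nu_A$ to the resulting intervals. The procedure stops, with $r=\frac12$, on intervals where $\nu_A$ is constant.

Suppose that $A\succeq B$ and $A\neq B$. Then $r_1(A)\geq r_1(B)$. If equality holds, every maximizing index for $B$ is one for $A$, so $\lambda_1(A)$ refines $\lambda_1(B)$. If these also agree, then $s_a(\nu_A)=s_a(\nu_B)$ at each cut. In that case $\nu_A$ dominates $\nu_B$ on each interval, and we repeat the argument. So at the first place where the data differ, those of $A$ are larger.

Hence $A<B$ in the sense of \cite{P} implies $A\not\succeq B$, and Theorem \ref{main} gives all the vanishing asserted there. It also gives semi-orthogonality for the order by length used in \cite{BPT}, because $A\succeq B$ and $A\neq B$ imply $|\nu_A|>|\nu_B|$.

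\begin{thebibliography}{SVdB}

\bibitem[BPT]{BPT} C.~Bu, T.~P\u adurariu, Y.~Toda, \emph{Semiorthogonal decompositions for stacks}, arXiv:2605.25976.

\bibitem[DG]{DG} V.~Drinfeld, D.~Gaitsgory, \emph{On some finiteness questions for algebraic stacks}, Geom. Funct. Anal. 23 (2013).

\bibitem[HL]{HL} D.~Halpern-Leistner, \emph{Derived $\Theta$-stratifications and the $D$-equivalence conjecture}, arXiv:2010.01127.

\bibitem[HLS]{HLS} D.~Halpern-Leistner, S.~Sam, \emph{Combinatorial constructions of derived equivalences}, J. Amer. Math. Soc. 33 (2020).

\bibitem[Ke]{Ke} G.~Kempf, \emph{The Grothendieck--Cousin complex of an induced representation}, Adv. Math. 29 (1978).

\bibitem[N]{N} A.~Negu\c{t}, \emph{The shuffle algebra revisited}, Int. Math. Res. Not. (2014).

\bibitem[P1]{P} T.~P\u adurariu, \emph{Generators for categorical Hall algebras of surfaces}, arXiv:2106.05176.

\bibitem[P2]{P2} T.~P\u adurariu, \emph{Generators for K-theoretic Hall algebras of quivers with potential}, Selecta Math. 30 (2024).

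\bibitem[PT1]{PT} T.~P\u adurariu, Y.~Toda, \emph{Categorical and K-theoretic Donaldson--Thomas theory of $\C^3$ (part II)}, arXiv:2209.05920.

\bibitem[PT2]{PT2} T.~P\u adurariu, Y.~Toda, \emph{Quasi-BPS categories for K3 surfaces}, arXiv:2309.08437.

\bibitem[PS]{PS} M.~Porta, F.~Sala, \emph{Two-dimensional categorified Hall algebras}, J. Eur. Math. Soc. 25 (2023), 1113--1205.

\bibitem[SVdB]{SVdB} \v{S}.~\v{S}penko, M.~Van den Bergh, \emph{Semi-orthogonal decompositions of GIT quotient stacks}, arXiv:1603.02858.

\bibitem[St]{St} \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Te]{Te} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).

\bibitem[T1]{T} Y.~Toda, \emph{Categorical Donaldson--Thomas theory for local surfaces}, arXiv:1907.09076.

\bibitem[T2]{T2} Y.~Toda, \emph{Semiorthogonal decompositions of limit categories for symmetric stacks}, arXiv:2611.33771.

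\end{thebibliography}

\end{document}
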